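\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\T}{\mathcal T}
\newcommand{\QF}{\mathcal{QF}}
\newcommand{\F}{\mathcal F}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\fp}{\mathsf F_{+}}
\newcommand{\fm}{\mathsf F_{-}}
\newcommand{\Fol}{\mathfrak F}
\DeclareMathOperator{\hor}{hor}
\DeclareMathOperator{\ver}{ver}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Measured foliations at infinity and CMC foliations\\
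near the Fuchsian locus: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Choudhury's thesis on
quasi-Fuchsian manifolds. The first says that small multiples of a filling pair
of arational measured foliations are the foliations at infinity of exactly one
quasi-Fuchsian manifold near the Fuchsian locus. We show that, in period
coordinates for the rescaled Schwarzian derivative, this amounts to inverting a
small smooth perturbation of the identity. Only one of the two foliations needs
to be arational, and uniqueness holds in a neighbourhood of the whole Fuchsian
locus which is independent of the pair.

The second theorem, due to Choudhury, Mazzoli and Seppi, says that
quasi-Fuchsian manifolds near the Fuchsian locus are foliated by surfaces of
constant mean curvature. We obtain all the leaves from one equation, whose
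linearisation does not depend on the mean curvature.
\end{abstract}

\section{Introduction}

Fix a closed oriented surface $S$ of genus at least $2$. Write $\T$ for its
Teichm\"uller space, $\pi:Q\to\T$ for the bundle of holomorphic quadratic
differentials, and $\MF$ for the space of equivalence classes of measured
foliations. Let $\QF$ be the space of quasi-Fuchsian metrics on $M=S\times\R$ up
to isotopy, and $\F\subset\QF$ the Fuchsian locus.

\subsection{Measured foliations at infinity}

A metric $g\in\QF$ determines a holomorphic quadratic differential $\sigma_\pm$
on each component $\partial^\pm_\infty M$ of the boundary at infinity, namely
the Schwarzian derivative of the uniformising map. The \emph{measured foliations
at infinity} of $g$ are the horizontal foliations
\[
\Fol(g)=(\hor\sigma_+,\hor\sigma_-)\in\MF\times\MF .
\]
Schlenker \cite{Sch} asked which pairs occur, and whether they determine $g$.
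Our main purpose is to prove the following.

\begin{theorem}\label{thm:main}
There is an open neighbourhood $U$ of $\F$ in $\QF$ with the following property.
Let $(\fp,\fm)$ be a filling pair of measured foliations, at least one of which
is arational. Then there is $\epsilon>0$ such that, for each
$t\in(0,\epsilon)$, exactly one $g_t\in U$ satisfies
\[
\Fol(g_t)=(t\fp,t\fm).
\]
The path $t\mapsto g_t$ extends smoothly to $[0,\epsilon)$, with $g_0\in\F$.
\end{theorem}

When both foliations are arational this is the principal result of Choudhury's
thesis \cite{Thesis}, which first appeared in \cite{Cho}. Since $g_t\to g_0$,
the statement remains true for every smaller neighbourhood of $\F$.

\subsubsection{Comparison with earlier proofs}

The model for the theorem is Bonahon's result on small bending laminations
\cite{Bon}, and the idea of rescaling at $\F$ is his. Choudhury follows
Bonahon's scheme. He computes the Schwarzians to first order using minimal
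surfaces, studies critical points of sums of extremal lengths, and intersects
two submanifolds with boundary in a blow-up of $\QF$. Period coordinates enter
his proof that the intersection is transverse.

Choudhury and Markovi\'c \cite{CM} later proved existence for all filling pairs,
and showed that $\Fol(g)$ fills for non-Fuchsian $g$ near $\F$. Theirs is the
argument closest to ours. Using Teichm\"uller geodesics, harmonic Beltrami
differentials and Bers' formula for the derivative of his embedding, they show
that the two Schwarzians are asymptotically opposite. They then regard the
rescaled map $\Fol$ as a continuous deformation of the Gardiner--Masur
homeomorphism and apply degree theory, which gives no uniqueness.

We borrow this point of view, but take the Schwarzian itself as the unknown.
Exchanging the two ends then becomes a smooth deformation of the
\emph{identity} of $Q$, for a purely formal reason. As a result there is no
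variational formula to compute and no transversality to check.

\subsubsection{Outline}

Section \ref{sec:prelim} states the classical facts we use: the Bers embedding,
the Gardiner--Masur theorem and period coordinates. We use no result of
\cite{Thesis,Cho,CM}. In Section \ref{sec:mf} we rescale the equation
(Lemma \ref{lem:R}), express it in periods (Lemma \ref{lem:slice}), and confine
its solutions to a compact set (Lemma \ref{lem:U}). The implicit function
theorem in finite dimensions then finishes the proof.

\subsection{CMC surfaces}

The second main theorem of \cite{Thesis} is joint work of Choudhury, Mazzoli and
Seppi \cite{CMS}. It is a special case of a conjecture attributed to Thurston,
that almost-Fuchsian manifolds are foliated by surfaces of constant mean
curvature (CMC).

\begin{theorem}\label{thm:cmc}
For every $g$ in some neighbourhood of $\F$ in $\QF$ there is a diffeomorphism
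$S\times(-1,1)\to(M,g)$ which takes each $S\times\{H\}$ to a surface of constant
mean curvature $H$.
\end{theorem}

The ends of any quasi-Fuchsian manifold carry CMC foliations, by Mazzeo and
Pacard \cite{MP}; Quinn \cite{Qui} reproved this with Epstein surfaces. The
proof in \cite{CMS} makes Quinn's construction locally uniform, treats the
compact part separately, and joins finitely many families of leaves by the
maximum principle. Huang, Lin and Zhang \cite{HLZ} treat the compact part by a
modified mean curvature flow, under a smallness condition on the minimal
surface, and rely on \cite{CMS} in the ends.

\subsubsection{Method and outline}

In Section \ref{sec:cmc}, which is independent of Section \ref{sec:mf}, we
perturb equidistant surfaces and rescale the mean curvature equation, in the
spirit of what Mazzeo and Pacard do near infinity. The observation is that one
rescaled equation is regular on the whole closed interval $-1\le H\le1$. So
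nothing has to be glued, and the leaves are disjoint because their height has
positive derivative in $H$.

\section{Preliminaries}\label{sec:prelim}

Put $n=\dim_\R\T$ and $Q(X)=\pi^{-1}(X)$. We write $Q^*$ for the complement of
the zero section, $\|q\|$ for the $L^1$ norm, and $d$ for the Teichm\"uller
distance. Closed $d$-balls are compact.

\subsection{Measured foliations and the theorem of Gardiner--Masur}

We include the zero foliation in $\MF$, which is then homeomorphic to $\R^n$
\cite{FLP}. The horizontal foliation of $q\in Q$ has transverse measure
$|\im\sqrt q|$. The horizontal and vertical foliations define continuous maps
$\hor,\ver:Q\to\MF$ \cite{HM}, and
\begin{equation}\label{eq:scale}
\ver q=\hor(-q),\qquad \hor(t^2q)=t\hor q\quad(t>0).
\end{equation}

\begin{definition}
A pair $(\fp,\fm)$ \emph{fills} if $i(\fp,\mathsf G)+i(\fm,\mathsf G)>0$ for all
nonzero $\mathsf G\in\MF$. Following \cite{Thesis}, we call a measured foliation
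\emph{arational} if it has only three-pronged singularities and no saddle
connections.
\end{definition}

An arational foliation admits no Whitehead move, so every equivalent foliation
is isotopic to it. Hence $q$ has only simple zeros whenever $\hor q$ or $\ver q$
is arational.

\begin{theorem}[Gardiner--Masur \cite{GM}; see also \cite{Wen}]\label{thm:GM}
The map $\Phi=(\hor,\ver)$ is a bijection from $Q^*$ to the set of filling pairs.
\end{theorem}

By invariance of domain, the set of filling pairs is open in $\MF\times\MF$ and
this bijection is a homeomorphism.

\subsection{Period coordinates}

\begin{theorem}[see \cite{DH,HM,MS}]\label{thm:per}
Let $q_0\in Q^*$ have only simple zeros, and let $\widehat S\to S$ be the
branched double cover on which $\sqrt{q_0}$ is defined. The periods of $\sqrt q$
along a basis of the anti-invariant part of $H_1(\widehat S;\R)$ form a smooth
chart
\[
x+iy:N\to\C^n
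\]
on a neighbourhood $N$ of $q_0$ in $Q$. The flat surface $q_0$ has a
triangulation by saddle connections, and this triangulation persists for
$q\in N$ if $N$ is small.
\end{theorem}

\subsection{Schwarzians at infinity}

Write $(M,g)=\Hyp^3/\Gamma$, and let $\Omega_\pm$ be the two components of the
domain of discontinuity. The Schwarzian derivative of a Riemann map from
$\Omega_\pm$ to the disc descends to the differential $\sigma_\pm$ on
$\partial^\pm_\infty M=\Omega_\pm/\Gamma$. (Using the inverse Riemann maps
changes both signs, and affects nothing below.)

By simultaneous uniformisation \cite{Bers60} we identify $\QF$ with
$\T\times\T$. The point $(X,Y)$ has $\partial^+_\infty M=X$ and
$\partial^-_\infty M=\overline Y$, the mirror image of $Y$, and $\F$ is the
diagonal. Let $\sigma(X,Y)\in Q(X)$ be the differential $\sigma_+$ of this
manifold.

\begin{theorem}[Bers embedding; \cite{AB,Bers66}, {\cite[Chapter 6]{Hub}}]
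The map $\sigma:\T\times\T\to Q$ is smooth, and $\sigma(X,X)=0$. For each $X$,
the map $Y\mapsto\sigma(X,Y)$ is a diffeomorphism onto an open subset of $Q(X)$.
\end{theorem}

Thus $\sigma$ is injective, and its differential is block triangular and
invertible. So $\sigma$ is a diffeomorphism from $\QF$ onto an open set
$\mathcal O\subset Q$, and it takes $\F$ onto the zero section.

Conjugating $\Gamma$ by $z\mapsto\bar z$ exchanges the two ends and turns
$(X,Y)$ into $(Y,X)$. It replaces a Schwarzian $\varphi(z)\,dz^2$ by
$\overline{\varphi(\bar z)}\,dz^2$, so it respects horizontal measured
foliations. Therefore
\begin{equation}\label{eq:sym}
\Fol(X,Y)=\bigl(\hor\sigma(X,Y),\ \hor\sigma(Y,X)\bigr).
\end{equation}

\section{Prescribing the measured foliations at infinity}\label{sec:mf}

\subsection{Exchanging the two ends}

The set $D=\{(s,q)\in\R\times Q: sq\in\mathcal O\}$ is open and contains
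$\{0\}\times Q$. For $(s,q)\in D$ let $(X,Y)=\sigma^{-1}(sq)$, and define
\[
R_s(q)=-\frac1s\,\sigma(Y,X)\quad(s\neq0),\qquad R_0(q)=q .
\]

\begin{lemma}\label{lem:R}
The map $D\to Q$, $(s,q)\mapsto R_s(q)$, is smooth.
\end{lemma}

\begin{proof}
Only points with $s=0$ need attention. Here $X=\pi(q)$, and $Y=Y(s,q)$ is smooth
with $Y(0,q)=X$. In a local trivialisation of $Q$ write
$\sigma(X,Y)=(X,b(X,Y))$ and $q=(X,v)$. Differentiating the identities
$b(X,Y)=sv$ and $b(Y,Y)=0$ in $s$ at $s=0$ gives
\[
\partial_2b\cdot\dot Y=v,\qquad \partial_1b\cdot\dot Y+\partial_2b\cdot\dot Y=0 .
\]
So the smooth function $(s,q)\mapsto b(Y,X)$ vanishes at $s=0$ and has
$s$-derivative $-v$ there. Its quotient by $-s$ therefore extends smoothly to
$s=0$, with value $v$.
\end{proof}

Consequently $\Phi_s(q):=(\hor q,\ver R_s(q))$ is continuous on $D$, and
$\Phi_0=\Phi$. By \eqref{eq:scale} and \eqref{eq:sym}, for $t>0$,
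\begin{equation}\label{eq:key}
\sigma(g)=t^2q\quad\Longrightarrow\quad\Fol(g)=t\,\Phi_{t^2}(q).
\end{equation}
Our task is thus to solve $\Phi_s(q)=(\fp,\fm)$ for small $s=t^2$.

\subsection{Fixing a foliation in period coordinates}

The next lemma is well known (compare \cite{HM}), but we include a proof.

\begin{lemma}\label{lem:slice}
In the setting of Theorem \ref{thm:per}, every $q$ close enough to $q_0$
satisfies
\[
\hor q=\hor q_0\iff y(q)=y(q_0),\qquad \ver q=\ver q_0\iff x(q)=x(q_0).
\]
\end{lemma}

\begin{proof}
We prove the first equivalence; for the second, exchange real and imaginary
parts. Let $L=\{q\in N:y(q)=y(q_0)\}$, a manifold of dimension $n$.

An edge of the triangulation joins branch points, so the difference of its two
lifts is an anti-invariant cycle, whose period is twice the edge vector. Thus
the edge vectors are fixed real linear combinations of the coordinates, and
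their imaginary parts are constant on $L$. For $q\in L$, the map from $q_0$ to
$q$ which is affine on each triangle therefore carries $|\im\sqrt{q_0}|$ to
$|\im\sqrt q|$. It respects the markings, so $\hor q=\hor q_0$.

Since $\hor$ is constant on $L$, Theorem \ref{thm:GM} shows that $\ver$ is
injective on $L$. By invariance of domain, $\ver(L)$ is open in $\MF\cong\R^n$.
Hence for every $q$ close to $q_0$ there is $q'\in L$ with $\ver q=\ver q'$. If
also $\hor q=\hor q_0$, then $\Phi(q)=\Phi(q')$, and so $q=q'\in L$.
\end{proof}

\subsection{The neighbourhood of the Fuchsian locus}

The following argument is modelled on the proof in \cite{CM} that $\Fol(g)$
fills.

\begin{lemma}\label{lem:U}
There is an open set $U\supset\F$ such that for each $g\in U\setminus\F$ we have
$\Fol(g)=\Phi(\hat q)$ for some $\hat q\in Q^*$ with
\begin{equation}\label{eq:bound}
d\bigl(\pi(\sigma(g)),\pi(\hat q)\bigr)\le1,\qquad\|\sigma(g)\|\le2\|\hat q\| .
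\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be the complement of the closure of the set of non-Fuchsian metrics for
which the conclusion fails. If $U$ does not contain $\F$, some sequence $m_k$ of
such metrics converges to a point of $\F$. Write $\sigma(m_k)=t_k^2p_k$ with
$t_k>0$ and $\|p_k\|=1$. Then $t_k\to0$, and along a subsequence
$p_k\to p\in Q^*$. So $\Phi_{t_k^2}(p_k)\to\Phi(p)$.

As $\Phi|_{Q^*}$ is a homeomorphism onto an open set, for large $k$ we have
$\Phi_{t_k^2}(p_k)=\Phi(p_k')$ with $p_k'\to p$. By \eqref{eq:key},
$\Fol(m_k)=\Phi(t_k^2p_k')$. Since $p_k$ and $p_k'$ have the same nonzero limit,
$\hat q=t_k^2p'_k$ satisfies \eqref{eq:bound} for large $k$. This contradicts
the choice of $m_k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Take $U$ from Lemma \ref{lem:U}, and let $q_0\in Q^*$ satisfy
$\Phi(q_0)=(\fp,\fm)$. By arationality $q_0$ has simple zeros, so it has a
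period chart $x+iy$.

\medskip\noindent\emph{Existence.}
For $(s,q)$ near $(0,q_0)$, both $q$ and $R_s(q)$ are near $q_0$. By Lemma
\ref{lem:slice}, the equation $\Phi_s(q)=(\fp,\fm)$ is then equivalent to
\[
\bigl(x(R_s(q)),\,y(q)\bigr)=\bigl(x(q_0),\,y(q_0)\bigr).
\]
The left side is smooth in $(s,q)$ by Lemma \ref{lem:R}, and at $s=0$ it is the
chart itself. By the implicit function theorem, $q_0$ has a neighbourhood $V$
which, for all small $|s|$, contains exactly one solution $q_s$, and $q_s$ is
smooth in $s$. Put
\[
g_t=\sigma^{-1}(t^2q_{t^2}).
\]
This is a smooth path with $g_0\in\F$. For small $t>0$ it lies in $U$, and
$\Fol(g_t)=(t\fp,t\fm)$ by \eqref{eq:key}.

\medskip\noindent\emph{Uniqueness.}
If no $\epsilon$ works, there are $t_k\to0^+$ and $m_k\in U$ with
$m_k\ne g_{t_k}$ and
\[
\Fol(m_k)=(t_k\fp,t_k\fm)=\Phi(t_k^2q_0).
\]
These $m_k$ are not Fuchsian, and by Theorem \ref{thm:GM} the differential
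$\hat q$ of Lemma \ref{lem:U} is $t_k^2q_0$. So $p_k=t_k^{-2}\sigma(m_k)$ lies
in the compact set
\[
\{p\in Q:\ d(\pi(p),\pi(q_0))\le1,\ \|p\|\le2\|q_0\|\},
\]
and we may assume that $p_k\to p$. By \eqref{eq:key},
$\Phi_{t_k^2}(p_k)=(\fp,\fm)$. In the limit $\Phi(p)=(\fp,\fm)$, so $p=q_0$. For
large $k$ we therefore have $p_k\in V$, hence $p_k=q_{t_k^2}$, hence
$m_k=g_{t_k}$. This is a contradiction.\qed

\begin{remark}\label{rem:simple}
Arationality was used only to ensure that $q_0$ has simple zeros. So the theorem
holds for all filling pairs with this property, and these form an open dense
subset of the filling pairs.
\end{remark}

\section{Foliations by CMC surfaces}\label{sec:cmc}

Fix $g_0\in\F$, and let $h$ be the metric of its totally geodesic surface. It is
enough to prove Theorem \ref{thm:cmc} for $g$ near $g_0$, and then take the
union of the neighbourhoods so obtained.

\subsection{Equidistant coordinates}

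Let $I$ be a metric on $S$, let $B$ be a small field of endomorphisms of $TS$,
and let $E$ be the identity. As in Uhlenbeck \cite{Uhl}, consider on $S\times\R$
the metric
\begin{equation}\label{eq:metric}
dr^2+\cosh^2\!r\;I_\tau,\qquad\tau=\tanh r,\qquad
I_\tau=I\bigl((E+\tau B)\,\cdot\,,(E+\tau B)\,\cdot\,\bigr).
\end{equation}

\begin{lemma}\label{lem:coord}
For $g$ near $g_0$, the manifold $(M,g)$ is isometric to \eqref{eq:metric} for a
smooth pair $(I,B)$ which tends to $(h,0)$ in $C^\infty$ as $g\to g_0$.
\end{lemma}

\begin{proof}
Use the hyperboloid model $\Hyp^3\subset\R^{3,1}$, and choose holonomies
$\rho_g$ with $\rho_g\to\rho_{g_0}$ as $g\to g_0$. Let
$f_0:\widetilde S\to\Hyp^3$ be the lift of the totally geodesic surface of
$g_0$. Choose $\chi\in C_c^\infty(\widetilde S)$ with $\chi\ge0$ and
$\sum_{\gamma\in\pi_1S}\chi\circ\gamma^{-1}=1$. Let $f(z)\in\Hyp^3$ be the
normalisation of the future timelike vector
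\[
\sum_{\gamma\in\pi_1S}\chi(\gamma^{-1}z)\,\rho_g(\gamma)f_0(\gamma^{-1}z).
\]
Then $f$ is $\rho_g$-equivariant, and $f\to f_0$ smoothly on compact sets as
$g\to g_0$. So for $g$ near $g_0$ it is an immersion, and its induced metric $I$
and shape operator $B$ descend to $S$ and tend to $(h,0)$.

Let $\nu$ be the unit normal, with $d\nu=df\circ B$. The equivariant map
$(z,r)\mapsto\cosh r\,f(z)+\sinh r\,\nu(z)$ pulls the hyperbolic metric back to
\eqref{eq:metric}. When $|B|\le\frac12$ this is at least $dr^2+\frac14I$, so it
is a complete metric. The map is then a Riemannian covering of $\Hyp^3$, hence
an isometry, and we pass to the quotient.
\end{proof}

\subsection{The mean curvature of a graph}

Let $u$ be a function on $S$. Denote by $\nabla_\tau$, $\dv_\tau$ and
$|\cdot|_\tau$ the gradient, divergence and norm of $I_\tau$ at fixed $\tau$,
and put
\[
J=\det(E+\tau B),\qquad W=\sqrt{1+(1-\tau^2)|du|_\tau^2}.
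\]
The graphs $r=u+\text{const}$ have unit normal
$W^{-1}(\partial_r-(1-\tau^2)\nabla_\tau u)$. Their mean curvature $\mathcal H$
is half the divergence of this field. (The opposite sign convention only
replaces $H$ by $-H$ in Theorem \ref{thm:cmc}.) The volume form is
$J\cosh^2\!r\,dA_I\,dr$, and $\partial_r=(1-\tau^2)\partial_\tau$. Hence
\[
2\mathcal H=\frac{2\tau}W+(1-\tau^2)
\Bigl(\frac1J\,\partial_\tau\frac JW-\dv_\tau\frac{\nabla_\tau u}W\Bigr).
\]
Using $\frac1W=1-\frac{W^2-1}{W(W+1)}$, we rewrite this as
\[
2\mathcal H=2\tau+(1-\tau^2)P,\qquad
P=\frac1J\,\partial_\tau\frac JW-\dv_\tau\frac{\nabla_\tau u}W
-\frac{2\tau|du|_\tau^2}{W(W+1)} .
\]
In $P$, derivatives are taken with $\tau$ as an independent variable.

Now let $|H|<1$. On the graph $r=\artanh H+u$, the addition formulas give
\begin{equation}\label{eq:tau}
\tau=\frac{H+\tanh u}{1+H\tanh u},\qquad
\frac{\tau-H}{1-\tau^2}=\sinh u\,(\cosh u+H\sinh u).
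\end{equation}
Write $a=(I,B)$. This graph has constant mean curvature $H$ if and only if
\begin{equation}\label{eq:G}
G(H,a,u):=2\sinh u\,(\cosh u+H\sinh u)+P=0,
\end{equation}
where $P$ is evaluated at the value of $\tau$ in \eqref{eq:tau}.

\subsection{Proof of Theorem \ref{thm:cmc}}

Let $a_0=(h,0)$ and fix $\alpha\in(0,1)$. For $a$ near $a_0$ and $u$ small in
$C^1$, equation \eqref{eq:G} is quasilinear and elliptic. Its left side is a
smooth function of $H$, the $1$-jet of $a$ and the $2$-jet of $u$, and
\emph{it has no singularity at $H=\pm1$}. So $G$ is a smooth map to
$C^{0,\alpha}$ from a neighbourhood of $[-1,1]\times\{(a_0,0)\}$ in
$\R\times C^{1,\alpha}\times C^{2,\alpha}$.

At $a=a_0$ we have $I_\tau=h$ and $J=1$, while $W-1$ and $\partial_\tau W$ are
$O(|du|^2)$. Thus, for every $H$,
\[
G(H,a_0,0)=0,\qquad D_uG(H,a_0,0)=2-\Delta_h,
\]
where $\Delta_h=\dv\nabla$. This operator is an isomorphism
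$C^{2,\alpha}\to C^{0,\alpha}$ by Schauder theory \cite[Chapter 6]{GT}. Since
$[-1,1]$ is compact, the map
\[
u\mapsto u-(2-\Delta_h)^{-1}G(H,a,u)
\]
is a $\frac12$-contraction of one small ball about $0$ in $C^{2,\alpha}$, for
all $H$ near $[-1,1]$ and all $a$ near $a_0$. Its fixed point $u_{H,a}$ solves
\eqref{eq:G}. The operator $D_uG$ is invertible there, so $u_{H,a}$ is smooth in
$(H,a)$ by the implicit function theorem. Moreover $u_{H,a_0}=0$ for all $H$. By
compactness again, for $a$ close enough to $a_0$,
\begin{equation}\label{eq:small}
|u_{H,a}|<1\quad\text{and}\quad|\partial_Hu_{H,a}|<1
\qquad\text{on }S\times[-1,1].
\end{equation}

For $g$ near $g_0$, take the smooth pair $a$ given by Lemma \ref{lem:coord}. By
elliptic regularity each $u_{H,a}$ is smooth, and $D_uG$ at this solution is
also invertible from $C^{k+2,\alpha}$ to $C^{k,\alpha}$ for every $k$. The
implicit function theorem in these spaces, together with uniqueness of the fixed
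point, shows that $u_{H,a}(z)$ is jointly smooth in $(z,H)$. Consider the map
\[
S\times(-1,1)\to S\times\R,\qquad
(z,H)\mapsto\bigl(z,\ \artanh H+u_{H,a}(z)\bigr).
\]
By \eqref{eq:small}, its second component has $H$-derivative
$(1-H^2)^{-1}+\partial_Hu_{H,a}>0$ and tends to $\pm\infty$ as $H\to\pm1$. So
the map is a diffeomorphism. By \eqref{eq:G}, the image of $S\times\{H\}$ has
constant mean curvature $H$.\qed

\section{Further research}

Remark \ref{rem:simple} leaves out the filling pairs whose Gardiner--Masur
differential has a multiple zero. For these, existence is proved in \cite{CM}
and Lemmas \ref{lem:R} and \ref{lem:U} still apply, but periods no longer give a
smooth chart of $Q$. Our argument therefore does not answer the following.

\begin{question}
Does the uniqueness in Theorem \ref{thm:main} hold for every filling pair?
\end{question}

\end{document}
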